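# Short proofs of the concentration inequalities for control variate selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leluc, Portier and Segers bounded the error of the Monte Carlo estimate obtained by selecting control variates with the LASSO and refitting them by least squares. This note gives a short, self-contained proof of that bound and of the two theorems behind it. One inequality for the hyperbolic cosine controls all the vector sums, and keeping the intercept among the regressors removes the analysis of the centered least squares problem. The resulting statements need fewer samples, have smaller constants and contain no logarithm of the dimension in the error bound. An independent appendix proves the bound for the LASSO without refitting.

## 1 Introduction

An average of $n$ evaluations of a function $f$ estimates its integral at rate $1/\sqrt n$. Given $m$ functions with integral zero, called control variates, one may regress $f$ on them and report the fitted intercept instead. This ordinary least squares (OLS) estimate becomes unstable when $m$ is large. Leluc, Portier and Segers [7] therefore proposed the LSLASSO, in which a LASSO fit on a subsample chooses the regressors. Their main result, Theorem 4 of [7], is a concentration inequality for the LSLASSO. It combines an inequality for OLS (their Theorem 1) with a support recovery property (their Theorem 3).

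The proof in [7] goes through eight lemmas and imports four results:

- the matrix Chernoff inequality [13];
- a vector Bernstein inequality [5];
- an inequality for norm-sub-Gaussian vectors, itself obtained from matrix concentration [6];
- the analysis of LASSO support recovery in [4].

The later extension to adaptive sampling [8] relies on tools of the same kind. I know of no other proof.

The contributions of this note are the following.

1. *A shorter proof.* Theorems 1, 3 and 4 of [7] are derived from two elementary lemmas, both proved here, and the scalar Chernoff–Hoeffding bound. None of the four results above is assumed. For Theorem 4, the first lemma is enough.
2. *Stronger statements.* The OLS bound loses a factor $\sqrt{\log m}$ and one of its two conditions on $n$. Its constant drops from 58 to 17. The LSLASSO bound improves accordingly.
3. *The LASSO without refitting.* Theorem 2 of [7] plays no part in the main result, but its proof has a gap (Remark 2). It is established here as stated.

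The ingredients have a history. Lemma 1 is a case of an inequality of Pinelis and Sakhanenko [11], see also [10, Theorem 3.1], and is derived here by convexity. Lemma 2 is a case of the matrix Chernoff bound. Its proof follows the iteration of Ahlswede and Winter [1], with a differential inequality in place of the Golden–Thompson inequality; related estimates for the derivative of the exponential appear in [9]. The constant function is treated as a regressor in [12], and support recovery uses the primal–dual witness of Wainwright [15]. The simplification comes from the choice and assembly of these ideas.

Section 2 defines the estimates, Section 3 states the results and Section 4 concludes. Appendices A to D contain the whole proof of the main result. Appendix E treats the LASSO without refitting.

## 2 Monte Carlo integration and control variates

**Background.** Let $X_1,\dots,X_n$ be independent with law $P$ and empirical measure $P_n$. Let $f\in L_2(P)$, and let $h=(h_1,\dots,h_m)^T$ have components in $L_2(P)$, with $P(h)=0$ and Gram matrix $G=P(hh^T)$. Fix a minimizer $\beta^\star$ of $\beta\mapsto P[(f-P(f)-\beta^Th)^2]$. The residual $\epsilon=f-P(f)-h^T\beta^\star$ satisfies
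$$P(\epsilon)=0,\qquad P(h\epsilon)=0 .$$
Write $S=\operatorname{supp}(\beta^\star)$, $\ell=|S|$, and $\bar S$ for the complement of $S$. As in [7], $\ell\ge1$ in all statements about the LASSO.

**OLS and LASSO Monte Carlo.** Both estimates minimize
$$\tfrac12P_n[(f-\alpha-\beta^Th)^2]+\lambda\|\beta\|_1$$
over $(\alpha,\beta)\in\mathbb R\times\mathbb R^m$, with $\lambda=0$ for OLS and $\lambda>0$ for the LASSO. In either case, minimization in $\alpha$ gives
$$\hat\alpha_n-P(f)=P_n(\epsilon)-(\hat\beta_n-\beta^\star)^TP_n(h).\tag{1}$$
Put
$$\Sigma=P_n(hh^T)-P_n(h)P_n(h)^T,\qquad \Delta=\Sigma-G,\qquad z=P_n(h\epsilon)-P_n(h)P_n(\epsilon).$$
The matrix $\Sigma$ is positive semidefinite. After eliminating $\alpha$, the LASSO coefficient vectors are the minimizers of
$$F(\beta)=\tfrac12(\beta-\beta^\star)^T\Sigma(\beta-\beta^\star)-z^T(\beta-\beta^\star)+\lambda\|\beta\|_1 .\tag{2}$$

**LSLASSO Monte Carlo.** Let $\hat S_N$ be the support of the LASSO coefficient vector computed from $X_1,\dots,X_N$, where $N\le n$. Then $\hat\alpha_n^{\rm lslasso}$ is the OLS intercept computed from all $n$ points with the control variates $h_k$, $k\in\hat S_N$.

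## 3 Non-asymptotic bounds

Write $Y\in\mathcal G(\sigma^2)$ when $\mathbb E\,e^{tY}\le e^{t^2\sigma^2/2}$ for all real $t$. Assumptions and theorems are numbered as in [7]. Throughout, $\delta\in(0,1)$.

**Assumption 1 (Sub-Gaussian residual).** $\epsilon\in\mathcal G(\tau^2)$ for some $\tau>0$.

**Assumption 2 (Boundedness).** $U=\max_k\sup|h_k|$ is finite.

**Assumption 3 (Linear independence).** $G$ is invertible.

Under these assumptions $B=\sup h^TG^{-1}h$ is finite, and $B\ge P(h^TG^{-1}h)=m$.

**Theorem 1 (Concentration inequality for OLS).** *Under Assumptions 1–3, if $n\ge8B\log(8m/\delta)$, then with probability at least $1-\delta$,*
$$|\hat\alpha_n^{\rm ols}-P(f)|\le\sqrt{2\log(8/\delta)}\,\frac{\tau}{\sqrt n}+17\sqrt{Bm}\,\log(8/\delta)\,\frac\tau n .$$

**Assumption 4 (Restricted eigenvalue).** For some $\gamma^\star>0$, we have $u^TGu\ge\gamma^\star\|u\|_2^2$ on the cone $\mathcal C=\{u:\|u_{\bar S}\|_1\le3\|u_S\|_1\}$.

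**Theorem 2 (Concentration inequality for LASSO).** *Under Assumptions 1, 2 and 4, put $\xi=\ell U^2/\gamma^\star$ and suppose that*
$$n\ge\max\{8\xi^2\log(8m^2/\delta),\ 128\,\xi\log(8m/\delta)\},\qquad\lambda\ge7U\tau\sqrt{\log(8m/\delta)/n}.$$
*Then with probability at least $1-\delta$,*
$$|\hat\alpha_n^{\rm lasso}-P(f)|\le\sqrt{2\log(8/\delta)}\,\frac\tau{\sqrt n}+68\,\lambda\ell\sqrt{\log(8m/\delta)}\,\frac{U/\gamma^\star}{\sqrt n}.$$
*For the smallest allowed $\lambda$, the last term equals $476\,\xi\log(8m/\delta)\,\tau/n$.*

**Assumption 5 (Linear independence on the support).** The smallest eigenvalue $\gamma^{\star\star}$ of $G_S=P(h_Sh_S^T)$ is positive.

**Assumption 6 (Orthogonality).** $P(h_jh_k)=0$ for $j\in\bar S$ and $k\in S$.

Define
$$\xi^\star=\ell U^2/\gamma^{\star\star},\qquad B^\star=\sup h_S^TG_S^{-1}h_S,\qquad\lambda_+=\frac{\gamma^{\star\star}}{3\sqrt\ell}\min_{k\in S}|\beta_k^\star| .$$
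Then $1\le\ell\le B^\star\le\xi^\star$.

**Theorem 3 (Support recovery of LASSO).** *Under Assumptions 1, 2, 5 and 6, suppose that*
$$n\ge64\,{\xi^\star}^2\log(8m/\delta),\qquad7U\tau\sqrt{\log(8m/\delta)/n}\le\lambda\le\lambda_+ .$$
*Then with probability at least $1-\delta$, the LASSO solution is unique and its support is $S$.*

**Theorem 4 (Concentration inequality for LSLASSO).** *Under Assumptions 1, 2, 5 and 6, suppose that*
$$n\ge N\ge64\,{\xi^\star}^2\log(16m/\delta),\qquad7U\tau\sqrt{\log(16m/\delta)/N}\le\lambda\le\lambda_+ .$$
*Then with probability at least $1-\delta$,*
$$|\hat\alpha_n^{\rm lslasso}-P(f)|\le\sqrt{2\log(16/\delta)}\,\frac\tau{\sqrt n}+17\sqrt{B^\star\ell}\,\log(16/\delta)\,\frac\tau n .$$

**Remark 1 (Comparison with [7]).** The leading error terms and the upper limit $\lambda_+$ are those of [7]. The other requirements and error terms in [7] are as follows.

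| Theorem | Sample size at least | $\lambda$ at least | Second error term |
|---|---|---|---|
| 1 | $\max\{18B\log\frac{4m}\delta,\,75m\log\frac4\delta\}$ | – | $58\sqrt{Bm\log\frac{8m}\delta\log\frac4\delta}\;\frac\tau n$ |
| 3 | $70{\xi^\star}^2\log\frac{10\ell m}\delta$ | $13U\tau\sqrt{\frac1n\log\frac{10m}\delta}$ | – |
| 4 | $75{\xi^\star}^2\log\frac{20\ell m}\delta$ (for $N$) | $13U\tau\sqrt{\frac1N\log\frac{20m}\delta}$ | $58\sqrt{B^\star\ell\log\frac{16\ell}\delta\log\frac8\delta}\;\frac\tau n$ |

Since $\log(2y)\le\frac32\log y$ for $y\ge4$, and $17\sqrt{3/2}<58$, each of these three results follows from its counterpart above.

**Remark 2 (On Theorem 2).** Step 2 of its proof in [7] uses $\|u\|_1^2\le\ell\|u\|_2^2$ on $\mathcal C$. This fails for $\ell=1$ and $u=(1,1)$. Inserting the valid factor $16\ell$ would multiply the first requirement on $n$ by 256. Appendix E keeps the original requirement by a different argument.

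## 4 Conclusion and perspective

The error identity (1), a dimension-free bound for vector sums and the optimality conditions of (2) suffice to analyze the LSLASSO. An argument specific to matrices is needed only to reach the sample size of order $B\log m$ in Theorem 1. The behavior of the LSLASSO when the support is recovered imperfectly, a question raised in [7], is not addressed here.

## Appendix A. Auxiliary results

The scalar Chernoff–Hoeffding bound [3, Chapter 2] is used in the following form. If $Y_1,\dots,Y_n\in\mathcal G(\sigma^2)$ are independent, then for $x>0$,
$$\mathbb P\Big(\Big|\frac1n\sum_iY_i\Big|>\sigma\sqrt{2x/n}\Big)\le2e^{-x}.\tag{3}$$
Moreover, $Y-\mathbb EY\in\mathcal G(\sigma^2)$ whenever $|Y|\le\sigma$.

**Lemma 1 (Vector sums).** *Let $Z_1,\dots,Z_n$ be independent copies of a centered random vector $Z$ in a Euclidean space, and let $\sigma,x>0$. Suppose that either*

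*(a) $\|Z\|\le\sigma|Y|$ for some $Y\in\mathcal G(1)$, or*

*(b) $\mathbb E\|Z\|^2\le\sigma^2$ and $\|Z\|\le\sigma\sqrt{n/x}$.*

*Then $\|n^{-1}\sum_iZ_i\|\le2\sigma\sqrt{x/n}$ with probability at least $1-2e^{-x}$.*

*Proof.* For vectors $y,w$, let $c$ be the cosine of their angle, with $c=0$ if one of them vanishes. Then
$$\|y+w\|^2=\tfrac{1+c}2(\|y\|+\|w\|)^2+\tfrac{1-c}2(\|y\|-\|w\|)^2 .$$
The function $t\mapsto\cosh\sqrt t=\sum_kt^k/(2k)!$ is convex on $[0,\infty)$, so
$$\cosh\|y+w\|\le\cosh\|y\|\cosh\|w\|+c\sinh\|y\|\sinh\|w\| .$$
Fix $y$ and take $w=\theta Z$ with $\theta=\sqrt{x/n}/\sigma$. Centering gives $\mathbb E[c\|w\|]=0$, whence $\mathbb E[c\sinh\|w\|]\le\mathbb E[\sinh\|w\|-\|w\|]$. As $\sinh\le\cosh$,
$$\mathbb E\cosh\|y+\theta Z\|\le M\cosh\|y\|,\qquad M=\mathbb E\big[e^{\theta\|Z\|}-\theta\|Z\|\big].$$
In case (a), $e^t-t\le2\cosh t-1$ gives $M\le2e^{x/(2n)}-1\le e^{x/n}$. In case (b), $e^t-t\le1+t^2$ on $[0,1]$ gives $M\le1+x/n\le e^{x/n}$.

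Adding the summands one at a time yields $\mathbb E\cosh\|\theta\sum_iZ_i\|\le e^x$. By Markov's inequality, $\|\theta\sum_iZ_i\|>2x$ has probability at most $e^x/\cosh(2x)\le2e^{-x}$. ∎

**Lemma 2 (Smallest eigenvalue).** *If $g$ takes values in $\mathbb R^d$, $P(gg^T)=I$ and $\|g\|_2^2\le b$, then*
$$\mathbb P\big(\lambda_{\min}(P_n(gg^T))<1/3\big)\le d\,e^{-n/(4b)}.$$

*Proof.* Fix a symmetric matrix $A$ and a vector $v$ with $\|v\|_2\le1$. Put $C=A-tvv^T$, $\varphi(t)=\operatorname{tr}e^C$ and $p(s)=v^Te^{sC}v$. The formula $(e^C)'=\int_0^1e^{sC}C'e^{(1-s)C}\,ds$ gives
$$\varphi'(t)=-p(1),\qquad\varphi''(t)=\int_0^1p(s)\,p(1-s)\,ds .$$
By the spectral theorem, $p$ is a nonnegative combination of exponentials. Hölder's inequality gives $p(s)\le p(0)^{1-s}p(1)^s$, so $p(s)p(1-s)\le p(0)p(1)\le p(1)$.

Thus $\varphi''\le-\varphi'$, and $\varphi'(t)\le e^{-t}\varphi'(0)$ for $t\ge0$. Integrating over $[0,1]$, with $\kappa=1-1/e$,
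$$\operatorname{tr}e^{A-vv^T}\le\operatorname{tr}e^A-\kappa\,v^Te^Av .$$
For $v=g(X_i)/\sqrt b$, the right side has expectation $(1-\kappa/b)\operatorname{tr}e^A\le e^{-\kappa/b}\operatorname{tr}e^A$. Iteration yields
$$\mathbb E\operatorname{tr}\exp\{-(n/b)P_n(gg^T)\}\le d\,e^{-\kappa n/b}.$$
On the event in the statement, this trace exceeds $e^{-n/(3b)}$. Conclude by Markov's inequality and $\kappa-1/3>1/4$. ∎

## Appendix B. Proof of Theorem 1

Replacing $h$ by $G^{-1/2}h$ changes neither the OLS intercept, nor $\epsilon$, nor $B$, so assume $G=I$. Then $g=(1,h^T)^T$ satisfies $P(gg^T)=I$, $P(g\epsilon)=0$ and $\|g\|_2^2\le2B$. Put $x=\log(8/\delta)$.

*Step 1.* — Each of the following inequalities fails with probability at most $\delta/4$:
$$\begin{aligned}
|P_n(\epsilon)|&\le\tau\sqrt{2x/n}&&\text{by (3)},\\
\|P_n(h)\|_2&\le2\sqrt{mx/n}&&\text{by Lemma 1(b), as }P\|h\|_2^2=m\text{ and }n\ge Bx,\\
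\|P_n(g\epsilon)\|_2&\le2\tau\sqrt{2Bx/n}&&\text{by Lemma 1(a) with }Y=\epsilon/\tau,\\
\lambda_{\min}(P_n(gg^T))&\ge1/3&&\text{by Lemma 2, as }(m+1)e^{-n/(8B)}\le\delta/4 .
\end{aligned}$$

*Step 2.* — Suppose all four hold. The normal equations read
$$P_n(gg^T)\begin{pmatrix}\hat\alpha_n-P(f)\\\hat\beta_n-\beta^\star\end{pmatrix}=P_n(g\epsilon).$$
Their solution is unique, and $\|\hat\beta_n-\beta^\star\|_2\le3\|P_n(g\epsilon)\|_2$. By (1),
$$|\hat\alpha_n-P(f)|\le|P_n(\epsilon)|+3\|P_n(g\epsilon)\|_2\|P_n(h)\|_2\le\tau\sqrt{2x/n}+12\sqrt{2Bm}\,\frac{\tau x}n .$$
Finally, $12\sqrt2<17$. ∎

## Appendix C. Proof of Theorem 3

Write $\gamma=\gamma^{\star\star}$, $L=\log(8m/\delta)$ and $r=\sqrt{L/n}$. Then $r\le1/(8\xi^\star)\le1/8$ and $U\tau r\le\lambda/7$.

*Step 1.* — Each of the following fails with probability at most $\delta/4$:
$$|P_n(\epsilon)|\le\sqrt2\,\tau r,\qquad\|P_n(h)\|_\infty\le\sqrt2\,Ur,$$
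$$\|P_n(h\epsilon)\|_\infty\le2U\tau r,\qquad\max_{j,k}|(P_n-P)(h_jh_k)|\le2U^2r .$$
To see this, take union bounds over the coordinates. Use (3) with $x=L$ for the first two, Lemma 1(a) with $x=L$ for the third, and (3) with $x=2L$ for the last. When all four hold,
$$\|z\|_\infty\le2U\tau r(1+r)<\frac\lambda3,\qquad\max_{j,k}|\Delta_{jk}|\le2U^2r(1+r)<\frac\gamma{3\ell}.\tag{4}$$
In particular, every $u$ supported in $S$ satisfies
$$u^T\Sigma u\ge\gamma\|u\|_2^2-\frac\gamma{3\ell}\|u\|_1^2\ge\frac23\gamma\|u\|_2^2 .\tag{5}$$

*Step 2.* — Let $\tilde\beta$ minimize $F$ among vectors supported in $S$. Put $u=\tilde\beta-\beta^\star$ and $q=z-\Sigma u$. Optimality gives $|q_k|\le\lambda$ and $q_k\tilde\beta_k=\lambda|\tilde\beta_k|$ for $k\in S$. By (4) and (5),
$$\tfrac23\gamma\|u\|_2^2\le u^T(z-q)\le\tfrac43\lambda\sqrt\ell\,\|u\|_2 .$$
Hence $\|u\|_2\le2\lambda\sqrt\ell/\gamma<\min_{k\in S}|\beta_k^\star|$, and $\tilde\beta$ has support exactly $S$.

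For $k\in\bar S$, Assumption 6 gives $(\Sigma u)_k=(\Delta u)_k$. Since $\|u\|_1\le2\lambda\ell/\gamma$, it follows from (4) that $|q_k|<\lambda/3+2\lambda/3=\lambda$.

*Step 3.* — Expanding (2) around $\tilde\beta$ and using $q^T\tilde\beta=\lambda\|\tilde\beta\|_1$, we obtain for every $\beta\in\mathbb R^m$
$$F(\beta)-F(\tilde\beta)=\tfrac12(\beta-\tilde\beta)^T\Sigma(\beta-\tilde\beta)+\sum_{k=1}^m(\lambda|\beta_k|-q_k\beta_k).$$
All terms are nonnegative. The sum vanishes only if $\beta$ is supported in $S$. In that case, by (5), the quadratic term vanishes only if $\beta=\tilde\beta$. So $\tilde\beta$ is the unique minimizer of $F$. ∎

## Appendix D. Proof of Theorem 4

Theorem 3, with $(N,\delta/2)$ in place of $(n,\delta)$, gives $\hat S_N=S$ with probability at least $1-\delta/2$. On that event, the LSLASSO estimate is the OLS estimate based on the nonrandom family $h_S$.

The residual for $h_S$ is again $\epsilon$, and $n\ge N\ge8B^\star\log(16\ell/\delta)$. Theorem 1 therefore applies to $h_S$ at level $\delta/2$. A union bound completes the proof. ∎

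**Remark 3 (Lemma 1 is enough for Theorem 4).** In this application of Appendix B, we have $x=\log(16/\delta)$ and $n\ge64{\xi^\star}^2x$. The centered matrix $gg^T-I$ has squared Frobenius norm $(\|g\|_2^2-1)^2+\ell\le2{\xi^\star}^2$. Apply Lemma 1(a) in that norm, with $Y$ a random sign. It gives $\lambda_{\min}(P_n(gg^T))\ge1-\sqrt2/4>1/3$ with probability at least $1-2e^{-x}$, which replaces the appeal to Lemma 2.

## Appendix E. Proof of Theorem 2

Nothing above depends on this appendix. The restricted eigenvalue condition is converted into finitely many test vectors, on which $\Sigma$ is then compared with $G$. Such dual certificates are a standard tool for the LASSO; see [2, 14, 16].

We use Bernstein's inequality [3, Theorem 2.10]. If $P(W^2)\le V$ and $P|W|^p\le\frac12p!\,Vc^{p-2}$ for all integers $p\ge3$, then with probability at least $1-2e^{-x}$,
$$|(P_n-P)(W)|\le\sqrt{2Vx/n}+cx/n .\tag{6}$$

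Replace $h$, $\lambda$, $\gamma^\star$ by $h/U$, $\lambda/U$, $\gamma^\star/U^2$, so that $U=1$ and $\xi=\ell/\gamma^\star\ge\ell$. With $L=\log(8m/\delta)$ and $r=\sqrt{L/n}$, the hypotheses give $r^2\le\xi r^2\le1/128$ and $\tau r\le\lambda/7$.

*Step 1.* — For each $s\in\{-1,1\}^S$ there is a nonrandom vector $v_s$ such that
$$(Gv_s)_S=s,\qquad\|(Gv_s)_{\bar S}\|_\infty\le\tfrac13,\qquad v_s^TGv_s\le\xi,\qquad\|v_s\|_1\le\tfrac43\xi .\tag{7}$$
Indeed, the convex function $v\mapsto\frac12v^TGv-s^Tv_S+\frac13\|v_{\bar S}\|_1$ is zero at the origin, positive outside $\mathcal C$ and coercive on $\mathcal C$. It therefore has a global minimizer $v\in\mathcal C$.

Put $a=\|v_S\|_1$ and $Q=v^TGv$. The optimality conditions give the first two properties in (7), together with $Q\le a-\frac13\|v_{\bar S}\|_1$. Assumption 4 gives $a^2\le\xi Q$. Hence $Q\le\xi$ and
$$\|v\|_1\le4a-3Q\le4a-3a^2/\xi\le\tfrac43\xi .$$

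*Step 2.* — Let $s^\star=\operatorname{sign}(\beta_S^\star)$, $v=v_{s^\star}$ and $Y=\epsilon+\lambda v^Th$. Each of the bounds (i)–(iv) below fails with probability at most $\delta/4$.

(i) $|P_n(\epsilon)|\le\tau\sqrt{2\log(8/\delta)/n}$, by (3).

(ii) $\|P_n(h)\|_\infty\le\sqrt2\,r$, by (3).

(iii) $|(P_n-P)(h_k\,v_s^Th)|\le0.22$ for all $k$ and $s$.

For this, apply (6) with $V=\xi$, $c=4\xi/9$ and $x=L+\ell\log2$. The two conditions on $n$, with $m\ge\ell$ and $\xi\ge\ell$, give
$$\frac{\xi\ell\log2}n\le\min\Big\{\frac{\ell\log2}{128\log(8\ell)},\ \frac{\log2}{8\log(8\ell^2)}\Big\}\le0.013,$$
using the first entry for $\ell\le10$ and the second for $\ell\ge11$. Thus $\xi x/n\le1/48$, and the bound in (6) is at most $\sqrt{1/24}+1/108<0.22$.

(iv) $|(P_n-P)(h_kY)|\le0.29\lambda$ for all $k$.

For this, apply (6) with $V=\tau^2+\lambda^2\xi$, $c=\max(4\tau,2\lambda\xi)$ and $x=L$. The variance condition holds because $P(h\epsilon)=0$ and $P(\epsilon^2)\le\tau^2$. The inequality $|y|^p\le(p/(et))^pe^{t|y|}$ with $t=\sqrt p/\tau$ yields $P|\epsilon|^p\le2(p/e)^{p/2}\tau^p$. So for $p\ge3$,
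$$P|Y|^p\le2^p(p/e)^{p/2}\tau^p+2^{p-1}\lambda^2\xi\,(4\lambda\xi/3)^{p-2}\le\tfrac12p!\,Vc^{p-2},$$
because $(p/e)^{p/2}\le2^{p-5}p!$ and $4(4/3)^{p-2}\le p!$. The bound in (6) is then at most
$$\lambda\Big(\sqrt{\tfrac2{49}+\tfrac2{128}}+\tfrac4{7\sqrt{128}}\Big)<0.29\lambda .$$

Assume (i)–(iv) from now on. The centering terms in $\Sigma$ and $z$ satisfy
$$|P_n(h_k)P_n(v_s^Th)|\le\tfrac83\xi r^2\le\tfrac1{48},\qquad|P_n(h_k)P_n(Y)|\le2\tau r^2+\tfrac\lambda{48}\le0.05\lambda .$$
Since $z+\lambda\Delta v=(P_n-P)(hY)-P_n(h)P_n(Y)$, we conclude that
$$\max_s\|\Delta v_s\|_\infty\le\tfrac14,\qquad\|z+\lambda\Delta v\|_\infty\le0.34\lambda .\tag{8}$$

*Step 3.* — Let $\hat\beta$ be any minimizer of $F$ and put $u=\hat\beta-\beta^\star$. Choose $s$ with $s^Tu_S=\|u_S\|_1$, and set $w=v-v_s/2$. By (7),
$$u^TGw+\tfrac12\|u\|_1\le{s^\star}^Tu_S+\|u_{\bar S}\|_1\le\|\hat\beta\|_1-\|\beta^\star\|_1 .$$
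Combine this with $F(\hat\beta)\le F(\beta^\star)$, substitute $G=\Sigma-\Delta$ and complete the square:
$$\tfrac\lambda2\|u\|_1\le u^T(z+\lambda\Delta w)-\lambda u^T\Sigma w-\tfrac12u^T\Sigma u\le\|u\|_1\|z+\lambda\Delta w\|_\infty+\tfrac{\lambda^2}2w^T\Sigma w .$$
By (7) and (8), $\|z+\lambda\Delta w\|_\infty\le0.465\lambda$ and
$$w^T\Sigma w\le w^TGw+\|w\|_1\|\Delta w\|_\infty\le\tfrac94\xi+2\xi\cdot\tfrac38=3\xi .$$
Therefore $\|u\|_1\le43\lambda\xi$. By (1) and (ii),
$$|\hat\alpha_n^{\rm lasso}-P(f)|\le|P_n(\epsilon)|+43\sqrt2\,\lambda\xi r .$$
The theorem follows from (i) and $43\sqrt2<68$, after undoing the rescaling. ∎
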